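\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The number of tiles of $\Z^d$ in every dimension and of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $N=n^d$. We show that the number of subsets of $[n]^d$ that tile $\Z^d$ is $3^{N/3+O(N^{0.59})}$, uniformly in $n\ge2$ and $d$, and is at most $N^{O(d)}3^{N/3}$ when $d\le n^{1/5}$. For fixed $d$ we count the tiles of every size $m$ up to a factor $m^{d-1+o(1)}$, and asymptotically when $m$ is at most a suitable power of $n$.
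\end{abstract}

\section{Introduction}

Write $S\oplus T=\Z^d$ if each point of $\Z^d$ equals $s+t$ for exactly one pair $(s,t)\in S\times T$. The finite set $S$ is then a \emph{tile}, and $T$ is a \emph{tiling} by $S$. If $T$ can be chosen to be a subgroup, $S$ is a \emph{lattice tile}. Let $t_{n,d}$ count the tiles contained in $[n]^d$, and put $N=n^d$.

Benjamini, Kozma and Tzalik \cite{BKT} proved that $t_{n,d}=3^{N/3+o(N)}$ for fixed $d$. Ghosal, Lim and Tzalik \cite{GLT} noticed that tiles are maximal independent sets in truncated Cayley graphs, and deduced that $t_{n,d}=O_d(n^{C_d}3^{N/3})$, where their proof gives a $C_d$ exponential in $d$. They also found the asymptotics for $d=1$, a nearly tight bound for $d=2$, and the lower bound $(1-o(1))N^{(d-1)/2}3^{N/3}$ for $3\mid n$.

These results keep the dimension fixed, and they are governed by the tiles with about $N/3$ points. We lift both restrictions, starting with the dimension.

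\begin{theorem}\label{thm:dim}
There is an absolute constant $C$ such that for all $n\ge2$ and $d\ge1$,
\begin{equation}\label{eq:alld}
3^{(N-1)/3}\le t_{n,d}\le N^{C(2-1/n)^d}\,3^{N/3}.
\end{equation}
In particular $t_{n,d}=3^{N/3+O(N^{0.59})}$, uniformly in $n$ and $d$. If $d\le n^{1/5}$, then
\begin{equation}\label{eq:poly}
t_{n,d}\le N^{Cd}\,3^{N/3}.
\end{equation}
\end{theorem}

By the lower bound of \cite{GLT}, the exponent in \eqref{eq:poly} is optimal up to the value of $C$. The argument of \cite{GLT} can be adapted to give the rate $3^{N/3+o(N)}$ uniformly for $n\ge3$, but it gives nothing for the hypercube $n=2$.

Next, let $t_{n,d}(m)$ count the tiles in $[n]^d$ with exactly $m$ points. Let $\Pi(N,m)$ be the largest product of $m$ positive integers with sum $N$, that is,
\[
\Pi(N,m)=(q+1)^rq^{m-r},\qquad N=qm+r,\quad 0\le r<m.
\]
Let $\sigma_d(m)$ be the number of subgroups of index $m$ in $\Z^d$. The Hermite normal form gives $\sigma_1=1$ and $\sigma_d(m)=\sum_{e\mid m}e^{d-1}\sigma_{d-1}(m/e)$, so $m^{d-1}\le\sigma_d(m)\le m^{d-1+o(1)}$.

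\begin{theorem}\label{thm:size}
For every $d$ there is $c>0$ such that for all $n$ and all $1\le m\le N$,
\[
\Pi(N,m)\le t_{n,d}(m)\le\bigl(1+O_d(m^{-c})\bigr)\,\sigma_d(m)\,\Pi(N,m).
\]
At most $O_d(m^{d-1-c})\,\Pi(N,m)$ of these tiles are not lattice tiles.
\end{theorem}

For $d=1$ this gives $t_{n,1}(m)\sim\Pi(n,m)$ as $m\to\infty$, uniformly in $n\ge m$. In higher dimensions the factor $\sigma_d(m)$ is also attained.

\begin{theorem}\label{thm:asym}
Fix $d\ge2$ and $\varepsilon>0$, and let $m\to\infty$ with $m\le N^{2/3-\varepsilon}$. Then $t_{n,d}(m)=m^{d-1+o(1)}(N/m)^m$, and almost all tiles of size $m$ in $[n]^d$ are lattice tiles. If also $m\le n^{2-\varepsilon}$, which is automatic for $d\le3$, then
\[
t_{n,d}(m)\sim\sigma_d(m)\,\Pi(N,m)\sim\sigma_d(m)\,(N/m)^m.
\]
\end{theorem}

For example, if $n\ge m^3$ then a random $m$-subset of $[n]^d$ tiles with probability $(1+o(1))\,\sigma_d(m)\,m!/m^m$. For $d=1$, fixed $m$ and $n\to\infty$, this probability was computed by Xu, Hu, Wang, Wang and Zhu \cite{XHWWZ}, using recent preprints on the Coven--Meyerowitz conjecture. We do not use that conjecture, nor any periodicity of tilings.

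As in \cite{GLT}, we view tiles as maximal independent sets and take a union bound over graphs. In \cite{BKT,GLT} the union bound is over lists of translations, which is too expensive when $d$ is large or $m$ is small. We describe a tiling instead by its group of periods and a small amount of further data.

\section{Proof of Theorem \ref{thm:dim}}

Throughout, $Q=\{0,\dots,n-1\}^d$ and $|v|$ is the supremum norm. For $D\subseteq\Z^d$, let $\Gamma_D$ be the graph on $Q$ in which distinct $x,y$ are adjacent if $x-y\in D\cup(-D)$. The \emph{classes} of a subgroup $L\le\Z^d$ are the nonempty intersections of its cosets with $Q$, and $|Q/L|$ is their number. A subgroup with successive minima $\mu_1\le\dots\le\mu_r$ has a basis with $|b_i|\le d\mu_i$ \cite{Cassels}. Hence
\begin{equation}\label{eq:subgroups}
\text{at most $(2dh+1)^{d^2}$ subgroups have all successive minima at most $h$.}
\end{equation}

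\subsection{Lower bound}\label{sec:lower}

The map $x\mapsto\sum_i x_in^{i-1}$ is a bijection from $Q$ to $\{0,\dots,N-1\}$. Its kernel modulo $m$ therefore has $m$ classes, whose sizes differ by at most one. Taking one point from each class gives $\Pi(N,m)$ lattice tiles. This is the lower bound in Theorem \ref{thm:size}. If $m$ is the integer nearest to $N/3$, then $\Pi(N,m)$ is $3^{N/3}$, $4\cdot3^{(N-4)/3}$ or $2\cdot3^{(N-2)/3}$, and each of these is at least $3^{(N-1)/3}$.

\subsection{Upper bound in every dimension}\label{sec:window}

We begin with a weighted form of the bounds of Moon and Moser \cite{MM} and Byskov \cite{Byskov}. A different stability theorem, due to Kahn and Park \cite{KP}, is used in \cite{GLT}.

Let $S$ be a maximal independent set in a graph on $N$ vertices, and let $\lambda=N/|S|$. Let $R(S)$ be the set of vertices with at least two neighbours in $S$. The \emph{private set} of $s\in S$ is its closed neighbourhood minus $R(S)$. Let $E(S)$ be the union of the private sets of size at least $4$. Let $b(S)$ count the $s\in S$ whose closed neighbourhood has at most $\lambda/20$ vertices.

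\begin{lemma}\label{lem:mis}
With sums taken over maximal independent sets,
\[
\textup{(i)}\ \sum_{|S|=m}e^{|R(S)|/(12\lambda)+b(S)}\le\Pi(N,m),\qquad
\textup{(ii)}\ \sum_{S}e^{(|R(S)|+|E(S)|)/60}\le3^{N/3}.
\]
\end{lemma}

\begin{proof}
Give the vertices independent exponential clocks $Y_x$ of rate $1$. Let $p(S)$ be the probability that every vertex outside $S$ has an earlier neighbour in $S$. These events are disjoint for $S\ne S'$, as one sees from the earliest vertex of $S\triangle S'$. Thus $\sum p(S)\le1$.

Assign each $x\notin S$ to a neighbour $s(x)\in S$. Let $A_s$ consist of $s$ and the vertices assigned to it, put $a_s=|A_s|$, and choose the assignment that minimizes $\sum a_s^2$. Then $a_{s(x)}\le a_{s'}+1\le2a_{s'}$ for each neighbour $s'\in S$ of $x$. Let $\widetilde\E$ denote expectation when each $Y_s$ has rate $a_s$. Then
\[
p(S)=\E\exp\Bigl(-\sum_{x\notin S}\min_{s\in S,\,s\sim x}Y_s\Bigr)
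=\prod_{s\in S}\frac1{a_s}\cdot\widetilde\E\exp\sum_{x\notin S}\Bigl(Y_{s(x)}-\min_{s\in S,\,s\sim x}Y_s\Bigr).
\]
If $s\neq s'$ and $a_s\le2a_{s'}$, then $\widetilde\E(Y_s-Y_{s'})_+=\frac{a_{s'}}{a_s(a_s+a_{s'})}\ge\frac1{3a_s}$. By Jensen's inequality,
\begin{equation}\label{eq:p}
p(S)\ge\prod_{s\in S}\frac1{a_s}\exp\Bigl(\frac{|A_s\cap R(S)|}{3a_s}\Bigr).
\end{equation}
For integers $a\ge1$ we have $3^{a/3}/a\ge1$, and $3^{a/3}/a\ge e^{a/60}$ if $a\ge4$. Since $A_s$ contains the private set of $s$, it follows that $3^{N/3}p(S)\ge e^{(|R(S)|+|E(S)|)/60}$. This proves (ii).

For (i), put $q=\lfloor\lambda\rfloor$ and $\delta(a)=(a-q)\log(1+1/q)-\log(a/q)$. Then $\Pi(N,m)/\prod a_s=\exp\sum\delta(a_s)$, and $\delta\ge0$ on the positive integers by concavity of the logarithm. From $\log2\le q\log(1+1/q)\le1$ we get $\delta(a)\ge a/(6\lambda)$ for $a\ge4q$, and $\delta(a)\ge\log10-1>1$ for $a\le\lambda/20$. For $a<4q$ we have $1/(3a)\ge1/(12\lambda)$. So \eqref{eq:p} gives $\Pi(N,m)p(S)\ge e^{|R(S)|/(12\lambda)+b(S)}$.
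\end{proof}

Every tile $S$ has a \emph{stationary} random tiling $\mathcal T$, meaning one whose law is translation invariant. To obtain it, average the translates of a tiling over large cubes and take a weak limit. Necessarily $\Pr(0\in\mathcal T)=1/|S|$. Since $(S-S)\cap(\mathcal T-\mathcal T)=\{0\}$, the function $\one_{-S}*\one_{\mathcal T}$ is at most $1$. Its mean is $1$, so almost surely $\mathcal T-S=\Z^d$ (compare \cite{Szegedy}).

At most $2^{H(0.1)N}\le3^{N/3}$ subsets of $Q$ have fewer than $N/10$ points, where $H$ is the binary entropy. So let $S\subseteq Q$ be a tile with $|S|\ge N/10$. Some sample $T$ of $\mathcal T$ satisfies $T-S=\Z^d$ and
\[
|\Phi|\le|Q-Q|/|S|\le10(2-1/n)^d,\qquad\text{where }\Phi=T\cap(Q-Q).
\]
The set $S$ is independent in $\Gamma_{\Phi-\Phi}$. To see that it is maximal, take $x\in Q$ and write $-x=t-s$ and then $s=s'+t'$, with $s,s'\in S$ and $t,t'\in T$. Both $t=s-x$ and $t'=s-s'$ lie in $\Phi$, and $x-s'=t'-t$.

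Since $|Q-Q|+1\le N^2$, there are at most $N^{20(2-1/n)^d}$ choices of $\Phi$. Lemma \ref{lem:mis}(ii) now gives \eqref{eq:alld}. The uniform error term follows from $(2-1/n)^d\le N^{\log_2(3/2)}$.

\subsection{Upper bound for $d\le n^{1/5}$}

Given $S\subseteq Q$ with $S\oplus T=\Z^d$, put
\[
L=\langle v\in Q-Q:\ T+v=T\rangle,\qquad R=Q\setminus(S+L),\qquad B_v=Q\cap(Q+v).
\]
Each class of $L$ contains at most one point of $S$. Call $v$ \emph{stray} if $v\in(T-T)\setminus L$ and $B_v\ne\emptyset$. The next lemma holds for all $n$, $d$ and $|S|$.

\begin{lemma}\label{lem:stray}
\begin{enumerate}
\item[(a)] If $v$ is stray and $x\in B_v$, then $x\in R$ or $x-v\in R$. Hence $|B_v|\le2|R|$.
\item[(b)] If $x\in R$ and $t\in T$, then $x-v\in S$ for some stray $v\in T-t$. For each stray $v$ there is $t_v\in T$ with $v\notin T-t_v$.
\item[(c)] Let $X\subseteq Q$. Suppose that for each $t\in T$, the $v\in T-t$ with $X\cap B_v\neq\emptyset$ lie in at most $K$ cosets of $L$. Then there are at most $K+K^2$ stray vectors such that, whenever $D$ contains their cosets, each point of $X\cap R$ has two $\Gamma_D$-neighbours in $S$.
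\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x\in s+L$ and $x-v\in s'+L$ with $s,s'\in S$, then $s-s'\in v+L\subseteq T-T$. This forces $s=s'$ and $v\in L$.

(b) Write $x+t=s+t'$ and take $v=t'-t$. For the second claim, $T+v$ is also a tiling by $S$, so $T+v\subseteq T$ would give $T+v=T$ and $v\in L$.

(c) Fix $t_0\in T$, and choose a stray representative $v$ of each of the nonzero cosets that occur for $t_0$. Then do the same for each $t_v$. If $x\in X\cap R$, then by (b) we have $x-s\in v+L$ for some $s\in S$ and some $v$ chosen for $t_0$. Also $x-s'\in T-t_v$ for some $s'\in S$. As $v+L$ is disjoint from $T-t_v$, we have $s\ne s'$.
\end{proof}

If $L\subseteq D\subseteq T-T$ and $D$ contains the cosets given by (c) for $X=Q$, then $S$ is a maximal independent set of $\Gamma_D$, with $R(S)=R$, and its private sets are classes. We then say that $D$ \emph{describes} $S$. In particular, $T-T$ describes $S$.

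We turn to \eqref{eq:poly}. We may assume that $n$ exceeds a large absolute constant, since only finitely many pairs $(n,d)$ are left out. Fix a tiling $T$ for each tile $S\subseteq Q$ with $|S|\ge N/10$.

\paragraph{A first estimate.} The sets $S+v$ with $v\in(T-t)\cap(Q-Q)$ are disjoint subsets of $Q+Q-Q$. So (c) applies to $X=Q$ with $K=10\cdot3^d$. By \eqref{eq:subgroups}, all our tiles are described by $\exp(O(9^d\log N))$ sets $D$. Since $9^d\log N=o(N^{1/3})$ as $n\to\infty$, uniformly in $d$, Lemma \ref{lem:mis}(ii) shows that all but $3^{N/3}$ of them satisfy
\[
|R|+|E(S)|<N^{1/3}/2.
\]
We assume this from now on. It has three consequences.
\begin{enumerate}
\item[(A)] \emph{$L$ has no nonzero vector $p$ with $|p|\le\ell:=\lfloor n/10\rfloor$.} Otherwise $x,x+p,x+2p,x+3p\in Q$ for at least $(0.7n)^d$ points $x$, and all of these lie in $R\cup E(S)$.
\item[(B)] \emph{For each $y\in\Z^d$, the $t\in T$ with $y\in Q+t$ lie in at most two cosets of $L$.} Otherwise some $x,x',x''\in Q$ have stray pairwise differences. For integers $a,b\ge0$ with $a+b<n$ we have $(n-a)(n-b)(n-a-b)\ge n$. Hence $|B_{x-x'}||B_{x'-x''}||B_{x-x''}|\ge N$, contradicting (a).
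\item[(C)] \emph{If $v$ is stray and $x\in B_v$, exactly one of $x$ and $x-v$ lies in $R$.} Indeed, take $t,t+v\in T$ and write $x+t=s+t'$. By (B), $t'$ lies in $t+L$ or in $t+v+L$, so $x$ or $x-v$ lies in $S+L$. Now use (a).
\end{enumerate}

\paragraph{Long overlaps.} Let $\bar c$ be the vertex of $Q$ opposite to a vertex $c$. Let $\dist(c,c')$ be the Hamming distance from $c'$ to $\{c,\bar c\}$, and let $U_c=\{x\in Q:|x-c|<\ell\}$. For a stray $v$, choose a vertex $c(v)$ of $Q$ in the box $B_v$, and let $j(v)$ count the coordinates in which this box has side greater than $\ell$. Each point of $B_v$ is at distance less than $\ell$ from $c(v)$ in all but at most $j(v)$ coordinates. The same holds for $B_{-v}=B_v-v$ and the opposite vertex.

Choose stray vectors $v_1,v_2,\dots$ with $j_k=j(v_k)\ge1$ for as long as possible, each time maximizing $j_k$ subject to $\dist(c(v_k),c(v_i))>2j_i$ for all $i<k$. The sets $B_{v_k}\cup B_{-v_k}$ are pairwise disjoint. For each stray $v$ with $j(v)\ge1$ there is $k$ with $j_k\ge j(v)$ and $\dist(c(v),c(v_k))\le2j_k$. Call $c$ \emph{marked} if $\dist(c,c(v_k))\le3j_k$ for some $k$. Then
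\begin{equation}\label{eq:unmarked}
\text{if $c$ is unmarked, $v$ is stray and $B_v$ meets $U_c$, then $j(v)=0$ and $c\in B_v\subseteq U_c$.}
\end{equation}

We build a union $D$ of cosets, starting from $L$. The box $B_{v_k}$ contains a $j_k$-dimensional axis-parallel cube with $\ell^{j_k}$ points. By (a), this cube or its translate by $-v_k$ has at least half of its points in $R$; call that one $X_k$. A translate of $Q$ that meets $X_k$ contains a vertex of $X_k$. So by (B) we can apply (c) to $X_k$ with $K=2^{j_k+1}$, and we add the resulting cosets to $D$. Next fix $t_0\in T$. For each marked $c$, add the coset of the stray vectors $v\in T-t_0$ with $c\in B_v$. By (B) there is at most one such coset.

Given $L$, the marked vertices and $D$ are determined by a sequence of lists of vectors in $Q-Q$. The $k$th list begins with $v_k$ and has at most $1+6\cdot4^{j_k}+2(d+1)^{3j_k}\le9(d+1)^{3j_k}$ entries.

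\paragraph{Short overlaps.} There may be $2^d$ unmarked vertices, so we cannot afford to lose even a constant factor at each. For unmarked $c$, let $V_c$ be the set of points of $U_c$ whose class is a singleton, and let $V$ be the union of the $V_c$.

Suppose that $v$ is stray and $B_v$ meets $U_c$. We claim that $B_v\subseteq V_c$. Let $x\in B_v$ and $x+p\in Q$ with $p\in L$. Then $B_{-v-p}$ contains $x-v\in U_{\bar c}$, so it lies in $U_{\bar c}$ by \eqref{eq:unmarked}. Thus $x+p\in B_{v+p}\subseteq U_c$, and $p=0$ by (A). This proves the claim, and likewise $B_{-v}\subseteq V_{\bar c}$.

It follows that no edge of $\Gamma_D$ leaves $V$. Also, if $x\in R\setminus V$, the vector $v\in T-t_0$ given by (b) has $c(v)$ marked, so $v\in D$. Hence $S\setminus V$ is a maximal independent set of $\Gamma_D-V$, and each point of each $X_k\cap R$ has two neighbours in it. By Lemma \ref{lem:mis}(ii), for given $L$ and lists, the number of choices of $S\setminus V$ is at most
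\[
3^{(N-|V|)/3}\prod_k\exp(-\ell^{j_k}/120).
\]

It remains to count the sets $S\cap V=V\setminus R$. Fix an unmarked pair $c,\bar c$, and let $a=|V_c|=|V_{\bar c}|$, $Y=R\cap U_c$ and $Y'=R\cap U_{\bar c}$. By \eqref{eq:unmarked}, (B) and (A), each $T-t$ contains at most one stray $v$ for which $B_v$ meets $U_c$, and the same holds for $\bar c$. For such a $v$, part (b) applied to $t$ and to $t+v$ gives $Y\subseteq B_v$ and $Y'\subseteq B_{-v}$. By (C),
\[
\one_{B_v}=\one_Y+\one_{Y'+v}.
\]
If $Y\ne\emptyset$, such a $v$ exists for every $t$. Taking $t=t_v$ yields a second one, $v'\neq v$. If $Y'\ne\emptyset$, we get two such vectors by arguing at $\bar c$ and changing signs. The identity
\[
\one_{Y'+v}-\one_{Y'+v'}=\one_{B_v}-\one_{B_{v'}}
\]
determines $Y'$, since a finitely supported function with a nonzero period vanishes. It therefore determines $Y$ as well. Moreover, $v$ is determined by the vertex of $B_v$ opposite to $c$, which lies in $V_c$. So $(Y,Y')$ takes at most $1+\binom a2\le2^a\le3^{2a/3}$ values, and $S\cap V$ takes at most $3^{|V|/3}$.

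Finally, for $d\le n^{1/5}$ and $n$ large,
\[
\sum_{j\ge1}\exp\bigl(9(d+1)^{3j}d\log(2n)-\ell^j/120\bigr)\le\tfrac12.
\]
Summing over all sequences of lists, each $L$ accounts for at most $2\cdot3^{N/3}$ tiles. By \eqref{eq:subgroups}, $t_{n,d}\le\bigl(2+2(2dn+1)^{d^2}\bigr)3^{N/3}$, which gives \eqref{eq:poly}.

\section{Proof of Theorem \ref{thm:size}}

The lower bound was proved in Section \ref{sec:lower}. Each subgroup of index $m$ gives at most $\Pi:=\Pi(N,m)$ lattice tiles, so we only need to bound the other tiles. From now on $d$ is fixed, implied constants may depend on it, $\lambda=N/m$, and $o(\cdot)$ refers to $m\to\infty$, uniformly in $n$. Since $\Pi\ge(\lambda/2)^m$,
\begin{equation}\label{eq:binom}
\binom Nm\le\frac{N^m}{m!}\le(2e)^m\,\Pi,
\end{equation}
so we may assume that $m$ is large. The following fact is immediate by averaging.

\begin{observation}\label{obs:avg}
If $X,Y\subseteq\Z^d$ are finite and nonempty, some translate of $X$ contains at least $|X||Y|/|Y-X|$ points of $Y$.
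\end{observation}

\subsection{Few tilings suffice}

\begin{lemma}\label{lem:few}
There is a family of $e^{o(m)}$ subsets of $\Z^d$ that contains a tiling for all but at most $2^{-m}\Pi$ of the tiles of size $m$ in $Q$.
\end{lemma}

The proof needs an anti-concentration estimate.

\begin{lemma}\label{lem:anti}
Let $u$ map $Q$ to a vector space. Suppose that each subspace of dimension at most $100m$ contains $u(x)$ for at most $N/100$ points $x$. If $x_1,\dots,x_m$ are independent and uniform in $Q$, then $\Pr(\sum u(x_i)=0)\le50^{-m}$.
\end{lemma}

\begin{proof}
Start with $W=\{0\}$. At step $i$, remove from $Q$, for as long as possible, disjoint blocks of $100$ points whose images are linearly independent modulo $W$. The images of the remaining points span, together with $W$, a space of dimension less than $100i$. So at most $N/100$ points remain. If $x_i$ is one of them, reveal it. Otherwise reveal only its block, and add the span of the images of this block to $W$.

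Given everything revealed, the unrevealed $x_i$ are independent and uniform in their blocks. The images of all these blocks together are linearly independent, so at most one outcome has sum zero. The probability is thus at most $\E\,100^{-\#\text{revealed blocks}}\le(\frac1{100}+\frac1{100})^m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:few}]
For a unitary character $\chi$ of $\Z^d$ and a finitely supported $p$, write $\hat p(\chi)=\sum_xp(x)\chi(x)$. Put
\[
Z(S)=\{\chi:\ \hat\one_S(\chi^r)=0\text{ for all $r\ge1$ coprime to $m$}\}.
\]

\emph{Step 1: the spectrum.} This step combines the dilation lemma \cite{Tijdeman,Szegedy} with spectral measures, following Bhattacharya \cite{Bhattacharya}. Let $\mathcal T$ be a stationary tiling by $S$. If $r$ is a prime not dividing $m$, then
\[
\one_{rS}*\one_{\mathcal T}\equiv\one_S^{*r}*\one_{\mathcal T}=m^{r-1}\equiv1\pmod r.
\]
The left side is thus at least $1$ and has mean $1$, so it equals $1$ almost surely. By iteration this holds for all $r\ge1$ coprime to $m$. Let $\nu$ be the spectral measure of $g=\one_{\mathcal T}-1/m$, so that $\E|p*g(0)|^2=\int|\hat p|^2\,d\nu$. Taking $p=\one_{rS}$ shows that $\nu$ is carried by $Z(S)$. Consequently,
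\begin{equation}\label{eq:common}
\text{if $|S'|=m$ and $\hat\one_{S'}$ vanishes on $Z(S)$, then $S'\oplus\mathcal T=\Z^d$ almost surely.}
\end{equation}

\emph{Step 2: components.} For $\chi\in Z(S)$, let $\Lambda_\chi=\langle v\in Q-Q:\chi(v)^m=1\rangle$. Let the \emph{component} $C_\chi$ consist of the characters that agree on $\Lambda_\chi$ with $\chi^r$ for some $r$ coprime to $m$. We have $\sum_{s\in S}\chi(s)(\chi(s)^m)^k=0$ for all $k\ge0$. By Vandermonde's determinant, $\chi$ sums to zero over the points of $S$ in each coset of $\Lambda_\chi$. After division by one of its terms, such a sum consists of $m$th roots of unity, and its Galois conjugates vanish too. Hence $C_\chi\subseteq Z(S)$. Also, $S$ meets at most $m/2$ cosets of $\Lambda_\chi$.

For a subgroup $\Lambda$ generated by vectors of $Q-Q$, let $h(\Lambda)$ be the largest number of cosets met by an axis-parallel line of $Q$. If $h(\Lambda)<n$, each $e_i$ has order at most $h(\Lambda)$ modulo $\Lambda$. So in all cases the successive minima are at most $h(\Lambda)$. A coset contains at most $2N/h(\Lambda)$ points of $Q$. Thus $m$ independent uniform points meet at most $m/2$ cosets with probability at most $2^m(2m/h(\Lambda))^{m/2}$. Now
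\[
\sum_{h\ge m^2}(2dh+1)^{d^2}(8m/h)^{m/2}\le20^{-m}.
\]
By \eqref{eq:subgroups} and \eqref{eq:binom}, after discarding $(e/10)^m\Pi$ tiles we always have $h(\Lambda_\chi)<m^2$. There are at most $m^d$ possible restrictions of $\chi$ to $\Lambda_\chi$, so only $m^{O(1)}$ components occur for the remaining tiles.

\emph{Step 3: a short description.} For a set $Z$ of characters put $u_Z(x)=(\chi(x))_{\chi\in Z}$, and let $\rk Z$ be the dimension of the span of $u_Z(Q+Q)$. Call $\chi$ \emph{small} if each $\chi(e_i)$ has order at most $m^{1/(4d)}$. There are at most $\sqrt m$ small characters. Put $K=10^4\,3^d$ and $k=\lceil m^{1/(5d)}\rceil\le n$.

Start with the set $Z$ of small characters in $Z(S)$. As long as $\rk Z\le Km$, look for $\chi\in Z(S)$ and an integer-valued $p$ supported in $Q$ with $\hat p|_Z=0$ and $\hat p(\chi)\ne0$. If they exist, add $C_\chi$ to $Z$. If not, stop.

Each addition raises $\rk Z$ by at least $k$. Indeed, characters of finite order are dense in $C_\chi$, so one of them, $\psi$, has $\hat p(\psi)\ne0$. It is not small, so some $\psi(e_i)$ has at least $k$ Galois conjugates. All conjugates of $\psi$ lie in $C_\chi$, and $\hat p$ vanishes at none of them. The translates of $p$ by $0,e_i,\dots,(k-1)e_i$ are supported in $Q+Q$. Their transforms vanish on the old $Z$, and are linearly independent on $C_\chi$ by Vandermonde's determinant.

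So there are $O(m/k)$ additions, and the final $Z$ takes at most $2^{\sqrt m}m^{O(m/k)}=e^{o(m)}$ values.

\emph{Step 4: the two outcomes.} Suppose that the final $Z$ has $\rk Z\le Km$, and let $S$ and $S'$ both lead to $Z$. Then $\hat\one_{S'}$ vanishes on $Z$, hence on $Z(S)$, because the process for $S$ stopped. By \eqref{eq:common}, the finitely many tiles leading to $Z$ have a common tiling. Put it in the family.

Suppose that $\rk Z>Km$, and choose $Y\subseteq Q+Q$ with $|Y|>Km$ and linearly independent images. Translations preserve linear independence of images. By Observation \ref{obs:avg}, for each $X\subseteq Q$ the span of $u_Z(X)$ has dimension at least $Km|X|/(3^dN)$. So Lemma \ref{lem:anti} applies. A tile leading to $Z$ satisfies $\sum_{s\in S}u_Z(s)=0$, so by \eqref{eq:binom} there are at most $(e/25)^m\Pi$ of them. We discard these. In total we have discarded at most $2^{-m}\Pi$ tiles.
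\end{proof}

\subsection{Reduction to the group of periods}

Give each remaining non-lattice tile $S$ a tiling $T$ from Lemma \ref{lem:few}, and define $L$ and $R$ as before. Apply Lemma \ref{lem:mis}(i) to the graphs $\Gamma_{T-T}$. After discarding $e^{o(m)-m/36}\Pi$ tiles, we have $|R|\le N/3$.

Each translate of $Q\setminus R$ meets exactly $m$ cosets of $L$. Observation \ref{obs:avg}, applied to $Q\setminus R$ and a set of coset representatives, shows that $Q+Q-Q$ meets at most $2\cdot4^dm$ cosets. For $v\in(T-t)\cap(Q-Q)$ in distinct cosets, the sets $S+v+L$ are disjoint, and each contains $m$ of these cosets. So Lemma \ref{lem:stray}(c) applies to $X=Q$ with $K=2\cdot4^d$. Thus $S$ is described by a union $D$ of $O(1)$ cosets of $L$, all meeting $Q-Q$.

Since $h(L)\le|Q/L|=O(m)$, there are $m^{O(1)}$ pairs $(L,D)$. We apply Lemma \ref{lem:mis}(i) again, now to the graphs $\Gamma_D$. After discarding $\Pi/m$ more tiles,
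\begin{equation}\label{eq:defect}
|R|\le C_0\lambda\log m,\qquad b(S)\le C_0\log m,\qquad C_0=C_0(d).
\end{equation}

Suppose that $n\ge m^2$. Then each $e_i$ has order $O(m)$ modulo $L$, so $L$ has finite index and its classes have equal sizes up to a factor $1+o(1)$. As $|R|\le N/3$, the set $T$ is a single coset of $L$, and $S$ is a lattice tile. We may therefore assume that $m^{1/d}\le n<m^2$.

By Lemma \ref{lem:stray}(a) and \eqref{eq:defect}, for every stray $v$ the box $B_v$ lies in
\[
H=\Bigl\{x\in Q:\ \prod_i\min(x_i+1,n-x_i)\le2C_0\lambda\log m\Bigr\},
\]
and $|H|=O(\lambda\log^dm)$. Call a class \emph{peripheral} if it lies in $H$. This notion depends only on $L$. If an edge of $\Gamma_D$ joins two different classes, then all edges between them are present, so both are peripheral. Each class is joined to $O(1)$ others.

The points of $S$ in peripheral classes have closed neighbourhoods inside $H$, and these neighbourhoods overlap boundedly. So there are at most $b(S)+O(|H|/\lambda)=m^{o(1)}$ such points. Every class that misses $S$ is joined to one of them. Hence there are $m^{o(1)}$ peripheral classes, and
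\begin{equation}\label{eq:classes}
m\le|Q/L|\le m+m^{o(1)}.
\end{equation}
Each nonzero coset in $D$ is a difference of two peripheral classes, so a given $L$ occurs with only $m^{o(1)}$ sets $D$. By Lemma \ref{lem:mis}(i), \emph{each $L$ accounts for at most $m^{o(1)}\Pi$ of the remaining tiles.}

\subsection{Counting the groups of periods}

We show that no $L$ remains if $d=1$, and that at most $m^{d-1-c}$ remain if $d\ge2$, for some $c>0$. This will prove Theorem \ref{thm:size}.

Let $d=1$. If $L\ne0$, its index is $|Q/L|<2m$, so $T$ is a single coset. If $L=0$, then $|R|=n-m=o(n)$. For consecutive $t<t'$ in $T$, the intervals $Q+t$ and $Q+t'$ leave no gap and overlap in at most $2|R|$ points. Each point of the overlap lies in exactly one of $R+t$ and $R+t'$. Conversely, the overlap contains the points of $R+t$ in the right half of $Q+t$, and those of $R+t'$ in the left half of $Q+t'$. So it has exactly $|R|$ points, and $t'-t=m$. In both cases $S$ is a lattice tile.

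Now let $d\ge2$. Let $L$ have rank $r$, successive minima $\mu_1\le\dots\le\mu_r<n$, and a basis with $|b_i|\le d\mu_i$. We use two classical facts \cite{Cassels}. First, $\det L\asymp\prod\mu_i$ (Minkowski). By Cramer's rule, this shows that $|\sum z_ib_i|\le n$ forces $|z_i|=O(n/\mu_i)$. Second, if $r=d$, the dual lattice has a nonzero vector of length $O(1/\mu_d)$ (Mahler). By \eqref{eq:classes} some class has at least $\lambda/2$ points, so the first fact gives
\begin{equation}\label{eq:minima}
\mu_1\cdots\mu_r=O(n^r/\lambda).
\end{equation}
If $r=d$, then $T$ consists of $j\ge2$ cosets and $L$ has index $M=jm$, with $j=O(1)$ by \eqref{eq:minima}. Let $\gamma=\gamma(d)>0$ be small.

\paragraph{Case 1: $r\le d-2$, or $r=d-1$ and $\lambda\ge n^\gamma$.} Split the lengths $|b_i|$ into dyadic ranges. By \eqref{eq:minima}, the number of bases is at most $m^{o(1)}(n^r/\lambda)^d=m^{d+o(1)}N^{r-d}$. This is at most $m^{d-2+o(1)}$ if $r\le d-2$, and at most $m^{d-1+o(1)}/\lambda$ if $r=d-1$.

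\paragraph{Case 2: $r=d$ and $\lambda\ge n^\gamma$.} By \eqref{eq:classes}, $Q$ misses a coset of $L$, so $\mu_d=\Omega(n)$. Thus there is a nonzero dual vector $\xi$ of length $O(1/n)$. Its least denominator $e$ divides $M$. Given $e$, there are $O(e^d/N)$ choices of $\xi$, and $L$ has index $M/e$ in $\{x\in\Z^d:\xi\cdot x\in\Z\}$. So the number of $L$ of index $M$ is at most
\[
\sum_{e\mid M}O(e^d/N)\,\sigma_d(M/e)\le m^{d-1+o(1)}/\lambda.
\]

\paragraph{Case 3: $r=d$ and $\lambda<n^\gamma$.} Let $\bar Q$ and $\bar T$ be the images of $Q$ and $T$ in $G=\Z^d/L$. The mean of $|(\bar Q+g)\setminus\bar Q|$ over $g\in G$ is at least $m/3$, and each $g$ is a sum of $O(n)$ vectors $\pm e_i$. So for some $i$,
\[
|(\bar Q+e_i)\setminus\bar Q|=\Omega(m/n)=\Omega(n^{1-\gamma}).
\]
The sets $\bar Q+t$, $t\in\bar T$, cover $G$, and by \eqref{eq:classes} only $m^{o(1)}$ points are covered more than once. So for each $t\in\bar T$ there is a point $y$ covered only by $\bar Q+t$, with $y+e_i\notin\bar Q+t$. Write $y=t+a$ and $y+e_i=t'+b$ in $G$, with $t'\in\bar T$ and $a,b\in Q$. Then $a_i=n-1$ and $b_i=0$. Thus $t'-t$ is represented by a vector of norm $n$ with $i$th coordinate $n$. Summing along a cycle of the map $t\mapsto t'$, we find $v\in L$ with $|v|\le jn$ and $v_i\in\{n,2n,\dots,jn\}$.

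Let $e$ be the greatest common divisor of $M$ and the coordinates of $v$. Given $e$, there are $O((n/e)^{d-1})$ choices of $v$. After a change of basis making $v$ a multiple of $e_1$, the Hermite normal form shows that $v$ lies in
\[
\sum_{e'\mid e}(e')^{d-1}\sigma_{d-1}(M/e')\le e\,m^{d-2+o(1)}
\]
subgroups of index $M$. So the number of $L$ is at most $n^{d-1}m^{d-2+o(1)}=m^{d-1+o(1)}\lambda/n$.

\paragraph{Case 4: $r=d-1$ and $\lambda<n^\gamma$.} A shortest nonzero $v\in L$ gives $m\le|Q/L|\le N-|B_v|\le d\mu_1n^{d-1}$, so $\mu_1\ge n/(d\lambda)$. Hence each vector of $L\cap(Q-Q)$ has a coefficient vector $z\in\Z^r$ with $|z|\le J$, for some $J=O(\lambda)$ independent of $L$. Let $\rho$ be the first row of the matrix with columns $b_i$, and fix the matrix $A$ formed by the other rows.

Consider the hyperplanes $\rho\cdot z=0$ and $\rho\cdot z=n$, for $z\in\Z^r$ with $0<|z|\le2J$. They contain $O(\lambda^{O(1)}n^{r-1})$ of the possible $\rho$, and cut $\R^r$ into $O(\lambda^{O(1)})$ open cells. If $\rho$ is in an open cell, each class has a unique point with largest first coordinate. Counting these points line by line gives
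\[
|Q/L|=\sum_{y\in Q'}\min\bigl(\{n\}\cup\{\rho\cdot z:\ |z|\le J,\ \rho\cdot z>0,\ y+Az\in Q'\}\bigr),
\]
where $Q'=\{0,\dots,n-1\}^{d-1}$. On the cell, the right side is an affine function of $\rho$. Some minimum is less than $n$, because $L\cap(Q-Q)\ne\{0\}$. So the linear part is positive at $\rho$, and the function is not constant. By \eqref{eq:classes}, each cell contains at most $m^{o(1)}n^{r-1}$ possible $\rho$. Summing over cells and over $A$, the number of $L$ is at most $m^{o(1)}\lambda^{O(1)}n^{dr-1}=m^{d-1+o(1)}\lambda^{O(1)}/n$.

\medskip
If $\gamma$ is small enough, each case gives at most $m^{d-1+o(1)}n^{-\gamma}$ groups. Since $n\ge m^{1/d}$, the proof is complete.

\section{Proof of Theorem \ref{thm:asym}}

Since $\Pi\le\lambda^m$, Theorem \ref{thm:size} supplies the upper bounds, and we need to find enough lattice tiles. For $\xi\in(\R/\Z)^d$ put $\omega(\xi)=\prod_i\max(1,n\|\xi_i\|)^{-1}$, where $\|\cdot\|$ is the distance to $\Z$. Then $|\sum_{x\in Q}e^{2\pi i\xi\cdot x}|\le N\omega(\xi)$. Call a subgroup $L$ of index $m$, with annihilator $L^\perp$, \emph{balanced} if
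\[
\Sigma(L):=\sum_{0\ne\xi\in L^\perp}\omega(\xi)\le m^{-1/2}n^{-\varepsilon/4}.
\]
Suppose that $L$ is balanced and that its cosets meet $Q$ in $a_1,\dots,a_m$ points. Parseval's identity gives $\sum(a_i/\lambda-1)^2\le m\Sigma(L)^2=o(1)$. Since $\sum(a_i/\lambda-1)=0$, the group $L$ yields $\prod a_i=(1-o(1))\lambda^m$ tiles. Also, each nonzero dual vector has length at least $n^{\varepsilon/(4d)-1}$. By Mahler's inequality, $L$ has a basis of vectors of length $o(n)$.

Different balanced groups $L,L'$ share few tiles. Choose $v\in L\setminus L'$ with $|v|=o(n)$. A common tile $S$ is a maximal independent set of $\Gamma_{L\cup L'}$, and the points outside $R(S)$ lie in $S+(L\cap L')$. This set cannot contain both $x$ and $x-v$, so $|R(S)|\ge|B_v|/2\ge N/3$. By Lemma \ref{lem:mis}(i) there are at most $e^{-m/36}\lambda^m$ common tiles. There are $m^{O(1)}$ pairs $L,L'$, so the number of lattice tiles is at least $(1-o(1))\lambda^m$ times the number of balanced groups.

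To count these, let $e\mid m$. The sum of $\omega(\xi)$ over the $\xi$ of order $e$ with exactly $j$ nonzero coordinates is at most $m^{o(1)}(e/n)^j$. Each such $\xi$ lies in $L^\perp$ for $\sigma_d(m/e)$ groups $L$. So the contribution to $\sum_L\Sigma(L)$ is at most $m^{d-1+o(1)}/n$ from $1\le j<d$, and at most $m^{d-1+o(1)}/\lambda$ from $j=d$.

The hypothesis $m\le N^{2/3-\varepsilon}$ gives $\sqrt m/\lambda\le n^{-\varepsilon/2}$. If also $m\le n^{2-\varepsilon}$, then $\sqrt m/n\le n^{-\varepsilon/2}$. By Markov's inequality, at most $m^{d-1+o(1)}n^{-\varepsilon/4}$ groups are then unbalanced. This proves the asymptotic formula.

Without the second hypothesis, use only the $\varphi(m)^{d-1}=m^{d-1-o(1)}$ groups
\[
\{x:\ x_1+u_2x_2+\dots+u_dx_d\equiv0\pmod m\},\qquad u_i\in(\Z/m\Z)^\times.
\]
For these only $j=d$ occurs, so almost all of them are balanced. This gives $m^{d-1-o(1)}\lambda^m$ lattice tiles, whereas the other tiles number $O(m^{d-1-c})\lambda^m$.

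\section{Concluding remarks}

Two ranges are not settled here. For $d>n^{1/5}$ we have the exponential rate, but the bound \eqref{eq:alld} on $t_{n,d}/3^{N/3}$ is doubly exponential in $d$.

\begin{conjecture}
The bound $t_{n,d}\le N^{Cd}3^{N/3}$ holds for all $n\ge2$ and $d\ge1$.
\end{conjecture}

For $d\ge2$ and $m>N^{2/3}$, Theorem \ref{thm:size} determines $t_{n,d}(m)$ only up to the factor $\sigma_d(m)$, and our bound on non-lattice tiles may exceed the number of lattice tiles.

\begin{question}
Fix $d\ge2$. Are almost all tiles of size $m$ in $[n]^d$ lattice tiles whenever $m\to\infty$?
\end{question}

\begin{question}
Does every set of $N$ integers contain at most $(1+o(1))\,\Pi(N,m)$ tiles of size $m$, as $m\to\infty$? By Theorem \ref{thm:size}, intervals would then be asymptotically extremal for each size. Whether they are extremal for the total count is asked in \cite{BKT}.
\end{question}

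\end{document}
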